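\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RS}{\hat{\mathbb{C}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pf}{{\rm P}_f}
\newcommand{\Vf}{{\rm V}_f}
\newcommand{\Ds}{{\rm D}\sigma_f}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mult}{mult}

\title{Sharp bounds for the rank of the Thurston pullback map}
\author{Claude}
\date{Autonomous unpublished manuscript}

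\begin{document}

\begin{abstract}
A branched cover of marked spheres induces a pullback map between Teichm\"uller spaces. We bound the rank of its derivative from below, at every point, in terms of the ramification and the marked points in all fibers of the cover. This strengthens a theorem of Filom. It follows that a Thurston map of degree $d$ whose pullback has vanishing derivative somewhere has at most $(3+\sqrt{8d+1})/2$ postcritical points, and at most $\sqrt d+2$ if it is a topological polynomial. Both bounds are attained in infinitely many degrees by maps with constant pullback. In prime degree, a $p$-adic argument shows that the rank is generically maximal as soon as some simple closed curve has connected preimage. This answers Pilgrim's question on constant pullback in prime degree for polynomials, for formal matings, and for all maps of degree five.
\end{abstract}

\maketitle

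\section{Introduction}
\subsection{Motivation and summary of results}
This paper studies how degenerate the Thurston pullback map can be. Let $f:(S^2,A)\to(S^2,B)$ be an orientation-preserving branched cover of degree $d\geq2$, with set of critical values $\Vf$. We assume that $f$ is \emph{admissible}: the sets $A$ and $B$ are finite, each has at least three points, and $\Vf\cup f(A)\subseteq B$. The \emph{pullback map} $\sigma_f:\T(S^2,B)\to\T(S^2,A)$ sends $[\phi]$ to $[\phi']$ whenever there is a commutative diagram
\begin{equation}\label{diagram}
\xymatrixcolsep{4pc}\xymatrix{(S^2,A)\ar[r]^{\phi'}\ar[d]_f&(\RS,\phi'(A))\ar[d]^g\\
(S^2,B)\ar[r]_\phi&(\RS,\phi(B))}
\end{equation}
with $\phi,\phi'$ orientation-preserving homeomorphisms and $g$ rational.

Filom \cite[Theorem 1.1]{Fil} proved that at every point $\tau$,
\begin{equation}\label{old}
\rank\Ds(\tau)\geq\min\{\ell_1+\ell_2,\,|A|-3\}.
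\end{equation}
Here $\ell_1$ counts the regular fibers containing exactly one point of $A$, and $\ell_2$ counts the fibers which avoid $A$ and whose only ramification is one simple critical point. Our first theorem uses all fibers. Define the \emph{weight} of $b\in B$ by
\[
w(b):=d-|f^{-1}(b)-A|.
\]
It is positive exactly on $\Vf\cup f(A)$. Throughout the paper we put
\[
n:=|A|,\qquad m:=|\Vf\cup f(A)|,
\]
and list the positive weights as $w_1\leq\dots\leq w_m$. The rank of $\Ds$ never exceeds $\min\{n,m\}-3$.

\begin{theorem}\label{weights}
At every point $\tau\in\T(S^2,B)$,
\[
\rank\Ds(\tau)\geq\max\{j\geq0\mid w_1+\dots+w_j\leq n-3\}.
\]
\end{theorem}
\noindent
Exactly $\ell_1+\ell_2$ of the weights equal one, so \eqref{old} is what remains when the other weights are discarded. There are covers with $\ell_1=\ell_2=0$ and arbitrarily large rank for which Theorem \ref{weights} is an equality everywhere; see Example \ref{uniform}. The theorem leads to the following relation between the rank and the degree.

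\begin{theorem}\label{degree}
Suppose that $\Ds$ has rank $r$ at some point, and put $k:=\left\lceil\frac{n-2}{r+1}\right\rceil$. Then
\begin{equation}\label{general}
2d\geq k(m-r-1).
\end{equation}
If $A$ contains an entire fiber of $f$, then
\begin{equation}\label{poly}
d\geq k(m-r-2).
\end{equation}
Conversely, let $n,m,r$ be any integers with $0\leq r\leq\min\{n,m\}-4$. There are admissible covers with these values of $n$ and $m$, and with $\rank\Ds\leq r$ everywhere, of each of the following kinds:
\begin{itemize}
\item[(a)] $d=k\left\lceil\frac{m-r-1}{2}\right\rceil$;
\item[(b)] $d=k(m-r-2)$, and $A$ contains a totally ramified point.
\end{itemize}
If $m=n$, they can be chosen to be Thurston maps with $A=B=\Pf$, and topological polynomials in case {\rm(b)}.
\end{theorem}
\noindent
Thus, over the whole range of nonmaximal ranks, \eqref{poly} is always attained and \eqref{general} is attained whenever $m-r$ is odd.

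Recall that a \emph{Thurston map} is a branched cover $f:S^2\to S^2$ whose postcritical set $\Pf=\bigcup_{i\geq0}f^{\circ i}(\Vf)$ is finite. It is a \emph{topological polynomial} if it has a totally ramified fixed point. For Thurston maps we always take $A=B=\Pf$, so that $m=n=|\Pf|$.

\begin{corollary}\label{postcritical}
Let $f$ be a Thurston map of degree $d$ with $|\Pf|\geq4$. Then $\rank\Ds\geq|\Pf|-d-1$ everywhere. If $\Ds$ vanishes at some point, then
\[
|\Pf|\leq\frac{3+\sqrt{8d+1}}{2},
\]
and if in addition $f$ is a topological polynomial, then
\[
|\Pf|\leq\sqrt d+2.
\]
Postcritically finite rational maps with constant pullback attain the first displayed bound for every odd $|\Pf|\geq5$. Postcritically finite polynomials with constant pullback attain the second for every $|\Pf|\geq4$.
\end{corollary}
\noindent
The earlier bound in terms of the degree was $|\Pf|\leq d+2$ \cite[Corollary 1.4]{Fil}. For topological polynomials with constant pullback, an unpublished bound $O(\sqrt d)$ due to Parry is reported in \cite[Remark 3.9]{Fil}.

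The extremal maps above are compositions. Pilgrim asked whether $\sigma_f$ can be constant for a Thurston map of prime degree with $|\Pf|\geq4$ \cite[Question 3.2]{Pil}. For a large class of covers of prime degree we determine the generic rank exactly. Call a simple closed curve $\gamma\subset S^2-\Vf$ an \emph{equator} of $f$ if $f^{-1}(\gamma)$ is connected. We do not require $\gamma$ to be essential, or to be isotopic to its preimage.

\begin{theorem}\label{prime}
If an admissible cover $f$ has prime degree and admits an equator, then
\[
\rank\Ds=\min\{n,m\}-3
\]
outside a proper analytic subset of $\T(S^2,B)$.
\end{theorem}

\begin{corollary}\label{classes}
Let $f$ be a Thurston map of prime degree $p$ with $|\Pf|\geq4$. In each of the following cases $\sigma_f$ is a local biholomorphism on a dense open set, and in particular is not constant:
\begin{itemize}
\item $f$ is a topological polynomial, or a formal mating of two polynomials;
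\item at least $p-1$ critical values of $f$ have exactly $p-1$ preimages;
\item $p\leq3$;
\item $p=5$ and $|\Vf|\geq4$.
\end{itemize}
\end{corollary}
\noindent
A separate argument for maps with three critical values then settles the first prime beyond the known cases $2$ and $3$.

\begin{theorem}\label{quintic}
No Thurston map of degree five with $|\Pf|\geq4$ has constant pullback.
\end{theorem}

Two questions are not resolved here. When $m-r$ is even, Theorem \ref{degree} only places the least possible degree between $k(m-r-1)/2$ and $k(m-r)/2$. Also, we do not answer Pilgrim's question for maps of prime degree at least seven that have no equator.

\subsection{Outline}
Section 2 collects the facts we use and describes earlier work. Theorems \ref{weights} and \ref{degree} and Corollary \ref{postcritical} are proved in \S3, where the coderivative of $\sigma_f$ is written as a matrix of residues. Section 4 treats prime degree. In \S4.1 we find a point of Teichm\"uller space at which the marked fibers form separate $p$-adic clusters. In \S4.2 we show that the residue matrix has full rank there. Equators are constructed in \S4.3, and Theorem \ref{quintic} is proved in \S4.4.

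\subsection{Notation and terminology}
\begin{itemize}
\item $\mult_z(f)$ is the local degree of $f$ at $z$.
\item $\mu(z)$ equals $\mult_z(f)$ if $z\in A$, and $\mult_z(f)-1$ otherwise.
\item The \emph{index} of a value $v$ is $d-|f^{-1}(v)|$. The indices add up to $2d-2$.
\item $Q^1(\RS-C)$ is the space of meromorphic quadratic differentials on $\RS$ whose poles are simple and lie in $C$.
\item $\mathcal M_{0,C}$ is the space of injections $C\hookrightarrow\RS$ modulo M\"obius maps.
\end{itemize}
From the definitions and the Riemann--Hurwitz formula,
\begin{equation}\label{total}
w(b)=\sum_{f(z)=b}\mu(z)\leq d,\qquad\sum_{b\in B}w(b)=2d-2+n.
\end{equation}
In particular $m\geq3$.

\section{Preliminaries and known results}
\subsection{The Thurston pullback map}
We rely on three standard facts.

First, the coderivative of $\sigma_f$ at the point represented by \eqref{diagram} is the pushforward
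\begin{equation}\label{push}
\begin{gathered}
g_*:Q^1(\RS-\phi'(A))\to Q^1(\RS-\phi(B)),\\
q(x)\,dx^2\mapsto\Bigg(\sum_{g(x)=y}\frac{q(x)}{g'(x)^2}\Bigg)dy^2;
\end{gathered}
\end{equation}
see \cite[\S3]{DH}.

Second, pullback is functorial \cite{BEKP}. If $f=h\circ s$ for admissible covers $s:(S^2,A)\to(S^2,C)$ and $h:(S^2,C)\to(S^2,B)$, then $\sigma_f=\sigma_s\circ\sigma_h$. Hence $\rank\Ds\leq|C|-3$; this is McMullen's composition trick. Removing points from $A$ postcomposes $\sigma_f$ with a forgetful map, which is a submersion. Also, $\sigma_f$ factors through the map forgetting the points of $B$ of weight zero. This explains the upper bound $\min\{n,m\}-3$.

Third, $\sigma_f$ descends to an algebraic correspondence \cite[\S2]{Koc}. The composition of $\sigma_f$ with the projection to $\mathcal M_{0,A}$ factors as a surjection onto a quasiprojective variety $\mathcal W_f$, the Hurwitz space, followed by a morphism $\mathcal W_f\to\mathcal M_{0,A}$. By Chevalley's theorem its image is a constructible set.

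\subsection{The case of constant pullback}
The first Thurston maps with constant pullback came from the composition trick \cite{BEKP}. Saenz \cite{Sae} found examples that do not arise in this way, and Cui and Wang \cite{CW} found further admissible covers of this kind.

Cui and Wang also proved that a marked polynomial with $n\geq4$ and constant pullback arises from the composition trick, provided that some point of $A$ lies in a regular fiber \cite[Theorem 2.1]{CW}. In prime degree, Theorem \ref{prime} removes this proviso, since it shows that constancy forces $m=3$.

Constant pullback was known to be impossible for Thurston maps with $|\Pf|\geq4$ that are quadratic \cite{Sae}, that are bicritical or cubic (\cite[Theorem 1.6]{Fil}, where the cubic case is also credited to Koch), or that are nearly Euclidean of odd squarefree degree \cite[Theorem 10.12]{CFPP}.

Our proof of Theorem \ref{prime} borrows an integrality argument from Epstein \cite{Eps}, reproduced as Lemma \ref{integral}. Reduction modulo $p$ of covers of degree $p$ is also central to the work of Bouw and Osserman on Hurwitz numbers \cite{BO}, and to the solution of the Hurwitz existence problem in prime degree by Song, Wen and Zhang \cite{SWZ}. We do not use the results of these two papers.

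\section{Residues of the pushforward operator}
As in \cite{Fil}, we work with the operator \eqref{push}. Choose $\phi'$ so that $x_z:=\phi'(z)$ is finite for all $z\in f^{-1}(B)$, and put
\[
P(x):=\prod_{a\in A}(x-x_a),\qquad D_b(x):=\prod_{f(z)=b}(x-x_z)^{\mu(z)}.
\]
Then $\deg D_b=w(b)$. The elements of $Q^1(\RS-\phi'(A))$ are the differentials $u\,dx^2/P$, where $u$ is a polynomial of degree at most $n-4$.

Write $g_*(u\,dx^2/P)=Q(y)\,dy^2$. By \eqref{push}, the $1$-form $Q(y)\,dy$ is the pushforward of $u\,dx/(Pg')$. For $\phi(b)\neq\infty$, integration over a small circle about $\phi(b)$ and over its preimage therefore gives
\begin{equation}\label{residue}
L_b(u):=\Res_{\phi(b)}Q(y)\,dy=\sum_{f(z)=b}\Res_{x_z}\frac{u\,dx}{Pg'}.
\end{equation}
Each functional $L_b$ factors through $g_*$. So if $j$ of them are linearly independent, then $\rank\Ds([\phi])\geq j$.

\subsection{Proof of Theorem \ref{weights}}
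\begin{proof}[Proof of Theorem \ref{weights}]
Choose a representative $\phi$ of $\tau$ with $\phi(B)\subset\C$. Let $S\subseteq B$ consist of points of positive weight whose total weight is at most $n-3$. We show that the $L_b$ with $b\in S$ are independent.

For each $b\in S$ pick $z_b\in f^{-1}(b)$ with $\mu(z_b)\geq1$, and set
\[
u_b:=\frac{1}{x-x_{z_b}}\prod_{c\in S}D_c.
\]
This is a polynomial of degree at most $n-4$. For every $z\in f^{-1}(B)$, the function $Pg'$ vanishes at $x_z$ to order exactly $\mu(z)$. Hence $u_b\,dx/(Pg')$ has a simple pole at $x_{z_b}$, and is holomorphic at all other points lying over $S$. By \eqref{residue}, $L_b(u_b)\neq0$ while $L_c(u_b)=0$ for $c\in S-\{b\}$. Thus $\rank\Ds(\tau)\geq|S|$.
\end{proof}

\subsection{Proof of Theorem \ref{degree}}
\begin{proof}[Proof of Theorem \ref{degree}]
We have $r\leq m-3$, and Theorem \ref{weights} gives
\[
w_1+\dots+w_{r+1}\geq n-2.
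\]
So $w_i\geq k$ for all $i\geq r+1$. On the other hand, \eqref{total} gives
\[
w_{r+2}+\dots+w_m\leq2d.
\]
This sum has $m-r-1$ terms, which proves \eqref{general}. If $A$ contains an entire fiber, then $w_m=d$, and removing that term proves \eqref{poly}.

For the converse we use the composition trick. The hypothesis on $r$ gives $k\geq2$. Let $s(x)=x^k$, and let $C=\{0,\infty,c_1,\dots,c_{r+1}\}$ be a set of $r+3$ points. Since
\[
r+3\leq n\leq k(r+1)+2=|s^{-1}(C)|,
\]
there is a set $A$ of $n$ points with $s(A)=C$. It contains $0$ and $\infty$.

In case (a), take a cover $h$ of degree $e=\lceil(m-r-1)/2\rceil\geq2$ with $2e-2$ distinct critical values. After precomposing $h$ with a homeomorphism, we may assume that $h$ is injective on $C$, and that $h(C)$ contains no critical value of $h$ if $m-r$ is odd and exactly one if $m-r$ is even.

In case (b), take a polynomial $h$ of degree $e=m-r-2\geq2$ with $e-1$ distinct finite critical values. After precomposing it with a homeomorphism fixing $\infty$, we may assume that it sends the finite points of $C$ to distinct regular values.

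In both cases $B:={\rm V}_h\cup h(C)$ has $m$ points. The cover $f:=h\circ s$ has degree $ke$ and satisfies $\Vf\cup f(A)=B$. It factors through $(S^2,C)$, so $\rank\Ds\leq r$ everywhere.

Finally suppose that $m=n$. Put $b_0=h(0)$, and for $1\leq i\leq r+1$ put $b_i=h(c_i)$ and choose $a_i\in A\cap s^{-1}(c_i)$. Let $\psi$ be an orientation-preserving homeomorphism with
\[
\psi(B)=A,\qquad\psi(h(\infty))=\infty,\qquad\psi(b_{i-1})=a_i\quad(1\leq i\leq r+1).
\]
The set $A$ is forward invariant under $\psi\circ f$ and contains its critical values. The points $\psi(b_1),\dots,\psi(b_{r+1})$ are successive iterates of the critical value $\psi(b_0)=a_1$, and every other point of $A$ is a critical value. So $\psi\circ f$ is a Thurston map whose postcritical set is $A$. It still factors through $(S^2,C)$. In case (b), $\infty$ is a totally ramified fixed point.
\end{proof}

\begin{example}\label{uniform}
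In construction (a), take $n=k(r+1)+2$ with $k\geq2$, and take $m-r$ odd. Then $A=s^{-1}(C)$, and every fiber over $B$ has $k(e-1)$ unmarked points. All weights thus equal $k$, and the bound \eqref{old} is zero. Theorem \ref{weights} gives the lower bound $\lfloor(n-3)/k\rfloor=r$, so the rank is exactly $r$ everywhere.
\end{example}

\subsection{Consequences for Thurston maps}
\begin{proof}[Proof of Corollary \ref{postcritical}]
Apply Theorem \ref{degree} with $m=n$. If $r\leq n-4$, then $k\geq2$, and \eqref{general} gives $r\geq n-d-1$. If $r=n-3$, the same inequality holds because $d\geq2$.

For $r=0$ we have $k=n-2$, and \eqref{general} and \eqref{poly} read
\[
2d\geq(n-1)(n-2),\qquad d\geq(n-2)^2.
\]
These are the two displayed bounds. Constructions (a), for odd $n\geq5$, and (b), for $n\geq4$, attain them with $\sigma_f$ constant. A constant self-map has a fixed point, so these Thurston maps are equivalent to rational maps and polynomials respectively \cite{DH}.
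\end{proof}

\section{Applications to covers of prime degree}
In this section $d=p$ is prime. Fix a field isomorphism $\C\cong\C_p$. It gives $\C$ a complete nonarchimedean absolute value $|\cdot|_p$, in addition to the usual absolute value $|\cdot|$. Let $\mathcal O=\{x\in\C:|x|_p\leq1\}$. By \emph{reduction} we mean reduction modulo the maximal ideal of $\mathcal O$.

\subsection{Covers with clustered fibers}
\begin{lemma}[cf.\ \cite{Eps}]\label{integral}
Let $h$ be a monic polynomial of degree $p$ with $h(0)=0$ whose finite critical values lie in $\mathcal O$. If $|p|_p<|c|_p^p\leq1$, then every solution of $h(x)=c^p$ satisfies $|x/c-1|_p<1$.
\end{lemma}
\begin{proof}
Let $\rho$ be the largest $p$-adic absolute value of a finite critical point. The polynomial $h'/p$ is monic and its roots are the critical points. Integrating gives
\[
h(x)=x^p+\sum_{j=1}^{p-1}a_jx^j,\qquad|a_j|_p\leq|p|_p\,\rho^{p-j}.
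\]
At a critical point of absolute value $\rho$ we get $|h|_p=\rho^p$. Hence $\rho\leq1$, and $h(x)-x^p\in p\,\mathcal O[x]$. A solution of $h(x)=c^p$ therefore lies in $\mathcal O$ and satisfies
\[
(x-c)^p\equiv x^p-c^p\equiv0\pmod{p\,\mathcal O}.
\]
So $|x-c|_p^p\leq|p|_p<|c|_p^p$.
\end{proof}

An equator allows us to degenerate $f$ to a pair of polynomials, and so to transfer this clustering to $f$.

\begin{proposition}\label{cluster}
Suppose that $f$ has degree $p$ and admits an equator. Then there are a diagram \eqref{diagram}, an enumeration $b_1,b_2,\dots$ of $B$, and numbers $c_i\in\C$ with $0<|c_1|_p<|c_2|_p<\cdots$, such that the points $x_z=\phi'(z)$, $z\in f^{-1}(B)$, are finite and
\[
|x_z/c_i-1|_p<1\quad\text{whenever }f(z)=b_i.
\]
\end{proposition}
\begin{proof}
Put $\tilde B=f^{-1}(B)$. Let $Z\subset\C^{\tilde B}$ be the set of all tuples $(\phi'(z))_{z\in\tilde B}$ with finite entries that come from diagrams \eqref{diagram}. It is constructible, by \S2.1 applied to $f:(S^2,\tilde B)\to(S^2,B)$.

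\emph{Step 1: two polynomials.}
Move the equator $\gamma$ off $B$. Let $U_\pm$ be the closed discs that it bounds, and let $B_\pm=B\cap U_\pm$. Since $f^{-1}(\gamma)$ is a single curve, the sets $f^{-1}(U_\pm)$ are discs.

Choose numbers $\kappa_b$, $b\in B$, with distinct $p$-adic absolute values and with $|p|_p<|\kappa_b|_p^p<1$. Choose real numbers $R>R_0>\max_b|\kappa_b|$. Take orientation-preserving homeomorphisms $\psi_\pm:U_\pm\to\{|y|\leq R^p\}$ such that $\psi_\pm(b)=\kappa_b^p$ for $b\in B_\pm$, and $\psi_-\cdot\psi_+=R^{2p}$ on $\gamma$.

Extend $\psi_\pm\circ f$ by a cyclic cover of the exterior of $\{|y|\leq R^p\}$, and uniformize. This gives polynomials $h_\pm$ of degree $p$ and embeddings $\psi'_\pm:f^{-1}(U_\pm)\to\C$ with $h_\pm\circ\psi'_\pm=\psi_\pm\circ f$. By an affine change of the source, we may assume that $h_\pm$ is monic and $h_\pm(0)=0$. For $f(z)\in B_\pm$ put $\xi^0_z=\psi'_\pm(z)$. The finite critical values of $h_\pm$ are among the $\kappa_b^p$, so Lemma \ref{integral} gives
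\begin{equation}\label{open}
|\xi^0_z/\kappa_{f(z)}-1|_p<1\qquad(z\in\tilde B).
\end{equation}

\emph{Step 2: a complex degeneration.}
A branch $\beta_\pm$ of $h_\pm^{1/p}$ maps $\{|h_\pm|>R_0^p\}$ conformally onto the exterior of the disc of radius $R_0$. For $0<|t|<R_0^{-2}$, glue the two topological discs
\[
\Omega_\pm=\{|h_\pm|<(R_0|t|)^{-p}\}
\]
along the annuli $\{R_0<|\beta_\pm|<(R_0|t|)^{-1}\}$ by the rule $\beta_-\beta_+=1/t$. The result is a Riemann sphere $X_t$, marked by the points $\xi_z^0$. The functions $h_-$ and $t^{-p}/h_+$ fit together to a holomorphic map $g_t:X_t\to\RS$.

On the connected curve $f^{-1}(\gamma)$, the product $(\beta_-\circ\psi'_-)(\beta_+\circ\psi'_+)$ is a continuous $p$-th root of $R^{2p}$. It is therefore a constant $1/t_0$. The maps $\psi'_\pm$ then define a homeomorphism $S^2\to X_{t_0}$, and the maps $\psi_-$ and $R^{2p}/\psi_+$ define a homeomorphism $S^2\to\RS$. These identify $f$ with $g_{t_0}$. The $g_t$ form a continuous family of marked covers over a connected base. By lifting isotopies, every $g_t$ fits in a diagram \eqref{diagram} respecting the markings.

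Let $x:X_t\to\RS$ be the isomorphism that vanishes with derivative $1$ at $0\in\Omega_-$ and has its pole at $0\in\Omega_+$. Choose $\lambda_t\neq0$ so that $1/(\lambda_tx)$ has derivative $1$ at $0\in\Omega_+$. As $t\to0$, the domains $\Omega_\pm$ exhaust $\C$. By Koebe's distortion theorem, the univalent functions $x|_{\Omega_-}$ and $1/(\lambda_tx)|_{\Omega_+}$ converge locally uniformly to the identity.

Moreover $\lambda_t\to0$. Indeed, for fixed $M$ and small $t$, the discs of radius $2M$ about $0$ in $\Omega_-$ and in $\Omega_+$ are disjoint in $X_t$. They contain $\{|x|\leq M\}$ and $\{|x|\geq1/(M|\lambda_t|)\}$ respectively, so $|\lambda_t|<M^{-2}$.

\emph{Step 3: changing the topology.}
Let $Z'$ be the constructible set of pairs $(\xi,\lambda)\in(\C^*)^{\tilde B}\times\C^*$ for which the tuple
\[
x_z=\xi_z\quad(f(z)\in B_-),\qquad x_z=\frac1{\lambda\xi_z}\quad(f(z)\in B_+)
\]
belongs to $Z$. By Step 2, $(\xi^0,0)$ lies in the Euclidean closure of $Z'$, and hence in its Zariski closure. So it lies on an irreducible algebraic curve all but finitely many of whose points belong to $Z'$. An algebraic curve over $\C_p$ has no $p$-adically isolated points, by the implicit function theorem applied to its normalization. Thus $(\xi^0,0)$ is also a $p$-adic limit of points of $Z'$.

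Choose $(\xi,\lambda)\in Z'$ such that $|\lambda|_p<1$ and \eqref{open} holds with $\xi$ in place of $\xi^0$. The numbers $\kappa_b$ for $b\in B_-$ and $1/(\lambda\kappa_b)$ for $b\in B_+$ have distinct $p$-adic absolute values. Listed in increasing order, they are the required $c_i$.
\end{proof}

\subsection{Proof of Theorem \ref{prime}}
\begin{proof}[Proof of Theorem \ref{prime}]
Since $\sigma_f$ is holomorphic, it is enough to find one point where the rank is $\min\{n,m\}-3$. We may assume that $B=\Vf\cup f(A)$ and $m\geq4$.

We may also assume that $n=m$. If $n>m$, replace $A$ by a subset of $m$ points that meets the fiber over each point of $B-\Vf$. This does not change $m$ and cannot increase the rank. If $n<m$, enlarge $A$ to a set of $m$ points inside $f^{-1}(B)$, which has $(m-2)p+2\geq m$ points. Wherever the new pullback map has rank $m-3$, the original one is a submersion.

Take the diagram given by Proposition \ref{cluster}. Normalize $\phi$ so that $\phi(b_1)=0$, $\phi(b_m)=\infty$ and $g(\infty)=1$. Then $g=F_1/F_m$, where
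\[
F_i=\prod_{f(z)=b_i}(x-x_z)^{\mult_z(f)}.
\]
The polynomial $F_1'F_m-F_1F_m'$ has degree at most $2p-2$. It is divisible by $\prod_z(x-x_z)^{\mult_z(f)-1}$, which has degree $2p-2$. So by \eqref{residue}, for $1<i<m$ and up to a common nonzero factor,
\begin{equation}\label{entries}
L_{b_i}(x^j)=\sum_{f(z)=b_i}\Res_{x_z}\frac{x^jF_m^2\,dx}{D_{b_1}\cdots D_{b_m}}\qquad(0\leq j\leq m-4).
\end{equation}
We shall find a nonzero minor of size $m-3$ in this matrix. Put
\[
\omega_i=w(b_i),\qquad I_i=\sum_{l<i}(\omega_l-1).
\]
Then $1\leq\omega_i\leq p$. By \eqref{total} and $n=m$, we have $I_{m+1}=2p-2$.

Fix $i$ with $1<i<m$, and substitute $x=c_i\zeta$ in \eqref{entries}. Consider a factor $x-x_z$ with $f(z)=b_l$.
\begin{itemize}
\item If $l\leq i$, it is a constant multiple of $\zeta-x_z/c_i$. This reduces to $\zeta$ when $l<i$, and to $\zeta-1$ when $l=i$.
\item If $l>i$, it is a constant multiple of $1-(c_i/x_z)\zeta$, which reduces to $1$.
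\end{itemize}
It follows that
\[
L_{b_i}(x^j)=C_i\,c_i^{\,j}M_{ij},\qquad M_{ij}=\sum_{\Delta(\zeta)=0}\Res\frac{\zeta^jG(\zeta)\,d\zeta}{E(\zeta)\Delta(\zeta)}.
\]
Here $C_i\neq0$ is independent of $j$, the polynomials $G,E,\Delta$ lie in $\mathcal O[\zeta]$, and $\Delta$ is monic. Their reductions are $1$, $\zeta^{I_i+i-1}$ and $(\zeta-1)^{\omega_i}$ respectively.

The reductions of $E$ and $\Delta$ are coprime, so $E$ is invertible in $\mathcal O[\zeta]/(\Delta)$. The residue sum $M_{ij}$ is the coefficient of $\zeta^{\omega_i-1}$ in the representative of $\zeta^jGE^{-1}$ of degree less than $\omega_i$. This description commutes with reduction. Hence $M_{ij}\in\mathcal O$, and its reduction is that of the integer
\begin{equation}\label{binomial}
\Res_{\zeta=1}\frac{\zeta^{\,j-I_i-i+1}\,d\zeta}{(\zeta-1)^{\omega_i}}=\binom{j-I_i-i+1}{\omega_i-1}.
\end{equation}

We have $I_2=\omega_1-1\leq p-1$ and $I_m=2p-1-\omega_m\geq p-1$. So there is an $i_0\in\{2,\dots,m-1\}$ with
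\[
I_{i_0}\leq p-1\leq I_{i_0+1}.
\]
Keep the $m-3$ rows $i\in\{2,\dots,m-1\}-\{i_0\}$. In the resulting square matrix, the diagonal entry of row $i$ lies in column $j(i)=i-2$ if $i<i_0$, and in column $j(i)=i-3$ if $i>i_0$. Up to sign, \eqref{binomial} then equals
\[
\frac{1}{(\omega_i-1)!}\prod_{\nu=I_i+1}^{I_{i+1}}\nu\quad(i<i_0),\qquad
\frac{1}{(\omega_i-1)!}\prod_{\nu=I_i+2}^{I_{i+1}+1}\nu\quad(i>i_0).
\]
In the first product $1\leq\nu\leq p-1$, and in the second $p+1\leq\nu\leq2p-1$. Therefore $|M_{i,j(i)}|_p=1$ in every row.

Now expand $\det(c_i^{\,j}M_{ij})$. The diagonal term has absolute value $\prod_i|c_i|_p^{j(i)}$. Every other term is strictly smaller, by the rearrangement inequality, because $|M_{ij}|_p\leq1$ and the $|c_i|_p$ are strictly increasing. The ultrametric inequality shows that the determinant is nonzero. So the rank at this point is $m-3$.
\end{proof}

\begin{remark}
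The exceptional set in Theorem \ref{prime} can be nonempty. For the cubic map $3z^2/(2z^3+1)$, which has four postcritical points, the fixed point of $\sigma_f$ is superattracting \cite{BEKP}. This map also gives equality in \eqref{general} with $n=m=4$ and $r=0$. Primality cannot be dropped either, as the polynomials of Theorem \ref{degree}(b) show.
\end{remark}

\subsection{Finding equators}
The uncrossing argument in the next proof is a variant of the one in \cite[Lemma 3.2]{CW}.

\begin{lemma}\label{fingers}
Let $f$ have prime degree $p$, and let $v$ be a point with $N$ preimages. If $f$ has at least $N-1$ critical values of index one other than $v$, then $f$ admits an equator.
\end{lemma}
\begin{proof}
The preimage of a small closed disc about $v$ consists of $N$ discs. We enlarge the disc $N-1$ times. Each step absorbs a single critical value of index one and merges two discs of the preimage. The boundary of the final disc is then an equator.

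Suppose that $U$ is a closed disc whose boundary avoids $\Vf$, and that $f^{-1}(U)$ consists of at least two disjoint discs. Let $v'\notin U$ have index one. Fix $y_0\in\partial U$, and partition $f^{-1}(y_0)$ according to the components of $f^{-1}(U)$. Consider paths $\alpha$ from $y_0$ to $v'$ whose interiors avoid $U\cup\Vf$. The loop that follows $\alpha$, circles $v'$ and returns acts on $f^{-1}(y_0)$ by a transposition $\theta_\alpha$. Call $\alpha$ \emph{good} if $\theta_\alpha$ exchanges points in different parts. If $\alpha$ is good and simple, then adding a thin neighborhood of $\alpha$ to $U$ performs the required step.

The set $f^{-1}(S^2-U)$ is the complement of finitely many disjoint discs, so it is connected. The monodromy group of $f$ over $S^2-U$ is thus transitive of prime degree. It contains a transposition, so it is the full symmetric group. Every transposition therefore has the form $\theta_\alpha$, and good paths exist.

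Take a good path $\alpha:[0,1]\to S^2$ in general position with as few self-crossings as possible, and suppose that it is not simple. Let $t_1$ be the last time at which it passes through a crossing, say $\alpha(t_0)=\alpha(t_1)$ with $t_0<t_1$. The path $\beta$ formed by $\alpha|_{[0,t_0]}$ followed by $\alpha|_{[t_1,1]}$ has fewer crossings. So $\beta$ is not good, and $\theta_\beta$ preserves each part. Now push the strand of $\alpha$ near time $t_0$ along $\alpha|_{[t_1,1]}$ and across $v'$. This removes one crossing. The transposition of the new path is $\theta_\beta\theta_\alpha\theta_\beta$, so that path is good. This contradicts minimality.
\end{proof}

\begin{lemma}\label{small}
Every cover of degree two or three admits an equator. So does every cover of degree five, except possibly those with exactly three critical values, of indices $3,3,2$.
\end{lemma}
\begin{proof}
Lemma \ref{fingers} applies whenever there is a totally ramified value. It also applies to a cubic with four values of index one. This covers degrees two and three.

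In degree five the indices add up to $8$. Lemma \ref{fingers} applies if they include a $4$, or a $3$ and a $1$, or a $2$ and two $1$'s, or if they all equal $1$. Only $(3,3,2)$ and $(2,2,2,2)$ remain.

In the case $(2,2,2,2)$, let $\theta_1,\dots,\theta_4$ be the monodromies of a standard system of loops, so that $\theta_1\theta_2\theta_3\theta_4=1$. They are elements of $A_5$ of order two or three. The products $\theta_1\theta_2$, $\theta_2\theta_3$ and $\theta_1\theta_3$ are monodromies of simple closed curves. If there is no equator, none of them has order five.

View $A_5$ as the icosahedral subgroup of ${\rm PSL}_2(\C)$, and lift $\theta_1,\theta_2,\theta_3$ to $s_1,s_2,s_3\in{\rm SL}_2(\C)$. A lift of an element of $A_5$ has trace in $\mathbb Z$ exactly when that element does not have order five. So the seven traces of the $s_i$, the $s_is_j$ with $i<j$, and $s_1s_2s_3$ lie in $\mathbb Z$. By a classical theorem of Fricke \cite{Hor}, the trace of any word in the $s_i^{\pm1}$ is a polynomial with integer coefficients in these seven traces. Thus the monodromy group has no element of order five. This is impossible for a transitive group of degree five.
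\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
By Theorem \ref{prime}, it suffices to find an equator. For a topological polynomial, take a small circle about the totally ramified fixed point. For a formal mating, take the circle along which the two polynomials are glued. In the second case, apply Lemma \ref{fingers} with $v$ one of the given critical values. The last two cases follow from Lemma \ref{small}.
\end{proof}

\subsection{Quintic Thurston maps}
\begin{proof}[Proof of Theorem \ref{quintic}]
Suppose that $\sigma_f$ is constant. Corollary \ref{postcritical} gives $|\Pf|=4$. By Theorem \ref{prime} and Lemma \ref{small}, $f$ has three critical values, of indices $3,3,2$. Let $b$ be the remaining postcritical point. Its fiber contains $w(b)$ points of $\Pf$, and $w(b)\geq2$ by Theorem \ref{weights}.

The monodromy group $\Gamma$ is a transitive subgroup of $S_5$ that contains an odd permutation. It is therefore $S_5$ or the affine group of order $20$. In both cases it is doubly transitive.

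As in \cite[\S4.1]{Fil}, keep the rational map $g$ of \eqref{diagram} fixed and let $y=\phi(b)$ vary. The marked points in the critical fibers stay fixed. The others move along some of the five local branches $x_1(y),\dots,x_5(y)$ of $g^{-1}$. The cross-ratio of the four marked points does not depend on $y$.

Suppose that $w(b)$ is $2$ or $3$. Place one of the stationary marked points at $\infty$, and the other, if there is one, at $0$. After relabeling, constancy of the cross-ratio says that
\[
x_1=\lambda x_2\qquad\text{or}\qquad x_1-x_2=\lambda(x_1-x_3)
\]
for a constant $\lambda$. The space of vectors $\alpha\in\C^5$ with $\sum\alpha_ix_i\equiv0$ thus contains a vector whose entries are not all equal. This space is $\Gamma$-invariant, by analytic continuation. By double transitivity, $\C^5$ is the sum of the trivial representation and the irreducible representation $\{\sum\alpha_i=0\}$. So the space contains $(1,-1,0,0,0)$. This says that $x_1\equiv x_2$, which is false.

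Suppose finally that $w(b)=4$. Since $\Gamma$ is transitive on four-element subsets, any four of the branches have constant cross-ratio. Hence $x_i(y)=\nu_y(z_i)$ for five fixed distinct points $z_i$ and M\"obius maps $\nu_y$. Let $y$ tend along a path to the critical value of index two. The fiber over that value has three points, so three of the $x_i(y)$ have distinct limits. Then $\nu_y$ converges to a M\"obius map, and all five limits are distinct. This is a contradiction.
\end{proof}

\end{document}
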